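# An ultrafilter of character $\aleph_1$ in a model with no P-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is consistent that $\mathfrak u=\aleph_1<\mathfrak c$ and there are no P-points. The ultrafilter witnessing $\mathfrak u=\aleph_1$ is not Tukey above $[\omega_1]^{<\omega}$, and it is discrete in the sense of Baumgartner. It is preserved with the help of selective ultrafilters that exist only in an outer model with the same reals.

## 1. Introduction

The character of an ultrafilter is the least size of a base for it, and $\mathfrak u$ is the least character of a nonprincipal ultrafilter on $\omega$. The standard constructions of ultrafilters of character less than $\mathfrak c$ add or preserve P-points. Hart and van Mill [12] ask: "What is the relationship between ultrafilters of small character (less than $\mathfrak c$) and P-points?" We settle the existence question: an ultrafilter of small character does not yield a P-point.

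**Main Theorem.** If ZFC is consistent, then so is ZFC together with the following statements: $\mathfrak c=\aleph_2$, there are no P-points, and there is a nonprincipal ultrafilter $U$ on $\omega$ such that

1. $U$ is generated by $\aleph_1$ sets;
2. every uncountable subfamily of $U$ has an infinite subfamily whose intersection is in $U$, that is, $[\omega_1]^{<\omega}\not\le_T U$;
3. for every $f:\omega\to\mathbb R$ there is $a\in U$ such that $f[a]$ is discrete and has countable closure.

### Previous results

Shelah proved that there may be no P-points [19], [18, VI §4]. Chodounský and Guzmán proved that there are none in Silver extensions [8]; see also [9]. To my knowledge, none of (1), (2), (3) was known to be possible without P-points.

*Character.* An ultrafilter of character less than $\mathfrak d$ is a P-point (Ketonen [13]). The principle $\diamondsuit(\mathfrak r)$ yields a P-point, and it holds in the usual models of $\mathfrak u=\aleph_1$ obtained by iterating Borel forcings with countable support (Moore, Hrušák and Džamonja [14]). The closest result in the other direction is Shelah's model with exactly one P-point up to isomorphism [18, XVIII §4]. That P-point has character $\aleph_1$.

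*Tukey types.* Dobrinen and Todorcevic [10] singled out "$\neg$CH and no P-points" as the remaining case of Isbell's problem, and asked for a construction of an ultrafilter that is not Tukey top in that case. Cancino-Manríquez and Zapletal [7] showed that all ultrafilters may be Tukey top. By (2), their conclusion is strictly stronger than the nonexistence of P-points.

*Weakenings of P-points.* The nonexistence of P-points was known to be consistent with the existence of a nowhere dense ultrafilter (Shelah; see [3, Theorem 3.1]), of a P-measure [6], and of a $(2,\aleph_0)$-selective ultrafilter [17]. In Baumgartner's hierarchy [3],
$$\text{P-point}\Rightarrow\text{discrete}\Rightarrow\text{scattered}\Rightarrow\text{measure zero}\Rightarrow\text{nowhere dense},$$
clause (3) improves Shelah's result from the last class to the second.

### The method

Raghavan [16] (see also [4]) analyses the generic ultrafilter for $(\mathrm{FIN}\times\mathrm{FIN})^+$ by passing to an auxiliary extension with no new countable sequences. There he computes with a Fubini sum of generic selective ultrafilters, and then pulls the conclusion back.

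We apply this idea to a forcing iteration. We build models $V_0\subseteq V_1$ with the same countable sequences of ordinals. In $V_1$, the ultrafilter $U$ is the limit of an $\omega_1$-sequence of iterated Fubini limits of selective ultrafilters $E_\xi$. Changing a single $E_\xi$ does not change $U$, so we can arrange that $V_0$ contains $U$ but no $E_\xi$.

We then destroy all P-points by an iteration over $V_0$. Viewed in $V_1$, this iteration preserves every $E_\xi$. The main technical result, Theorem 7, shows that it also preserves $U$.

## 2. Preliminaries

Ultrafilters are nonprincipal unless stated otherwise. We write $f(W)=\{a:f^{-1}[a]\in W\}$. In a forcing extension, a ground-model filter is identified with the filter it generates. An ultrafilter is *preserved* if it generates an ultrafilter. *Bounding* means $\omega^\omega$-bounding.

A *submodel* is a countable $M\prec H(\theta)$, for a large regular $\theta$, containing the forcing under discussion. If a generic filter $G$ meets $D\cap M$ for every dense $D\in M$, then $M[G]\cap V=M$ and $M[G]\prec H(\theta)^{V[G]}$. A condition is *$M$-generic* if it forces that $G$ meets all these sets.

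We use the following standard facts about countable support iterations $\langle P_\alpha,\dot Q_\alpha\rangle$ of proper forcings [1, 2, 18].

* **(F1)** The iteration is proper. If the iterands are bounding, then so are the iteration and its quotients $P_\gamma/G_\beta$.
* **(F2)** Let $M$ be a submodel, let $\beta<\gamma$ be in $M$, and let $q\in P_\beta$ be $M$-generic. Suppose that $\dot p$ is a $P_\beta$-name and $q$ forces $\dot p\in P_\gamma\cap M$ and $\dot p\restriction\beta\in\dot G_\beta$. Then some $M$-generic $q'\in P_\gamma$ with $q'\restriction\beta=q$ forces $\dot p\in\dot G_\gamma$.
* **(F3)** (Blass–Shelah [5].) If $\gamma$ is a limit ordinal and every $P_\beta$, $\beta<\gamma$, preserves a given P-point, then so does $P_\gamma$.
* **(F4)** Assume CH, and suppose the length is $\omega_2$ and the iterands have size at most $\mathfrak c$. Then $P_{\omega_2}$ is $\aleph_2$-c.c. Each $P_\alpha$ with $\alpha<\omega_2$ has a dense subset of size at most $\aleph_1$ and forces CH. No new reals appear at limit stages of uncountable cofinality.

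Our iterands, and hence our iterations, will be separative. Thus $q\Vdash p\in\dot G$ implies $q\le p$.

### A game

Countably many distinct P-points have pairwise disjoint members. Indeed, by taking a pseudointersection, we find in each one a set belonging to none of the others. We then subtract from each such set the earlier ones.

Let $\mathcal E$ be a nonempty countable family of pairwise nonisomorphic selective ultrafilters, and put $F=\bigcap\mathcal E$. Then $F$ is a P-filter. To see this, list $\mathcal E$ as $E^0,E^1,\dots$. Given decreasing sets $B_j\in F$, choose a pseudointersection $e^i\in E^i$ with $e^i\subseteq B_i$, and take $\bigcup_i e^i$.

Let $W$ be a P-point with $E\not\le_{RK}W$ for all $E\in\mathcal E$. Round $n$ of the game $\mathcal G(W,F)$ has two halves:

* I plays $A_n\in W$, and II plays a finite set $a_n\subseteq A_n$.
* I plays $B_n\in F$, and II plays $k_n\in B_n$, larger than all earlier $k_i$.

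II wins if $\bigcup_n a_n\in W$ and $\{k_n:n<\omega\}\in F$. The games $\mathcal G(W)$ and $\mathcal G(F)$ retain only the corresponding half of each round and of the winning condition. The following lemma adapts Shelah's game argument for two ultrafilters [18, VI §5].

**Lemma 1.** Player I has no winning strategy in any of these three games.

*Proof.* For $\mathcal G(W)$ this is the Galvin–McKenzie characterization of P-points (see [2, §4.4]). We treat $\mathcal G(W,F)$. For $\mathcal G(F)$, omit all references to $W$.

Fix a strategy for I. It has only countably many possible moves. Let $A\in W$ and $B\in F$ be pseudointersections of its moves of the two kinds. Choose $0=m_0<m_1<\cdots$ so that, whenever all integers played by II are below $m_j$, the next move of I includes $A\setminus m_{j+1}$ or $B\setminus m_{j+1}$, as appropriate. There are only finitely many such positions, since the $k_n$ increase. Put $\pi(k)=j$ for $k\in[m_j,m_{j+1})$.

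Consider the P-points $\pi(W)$ and $(\pi+d)(E)$ on $\mathbb Z$, for $E\in\mathcal E$ and $d\in\{-1,0,1\}$. They are pairwise distinct: $(\pi+d)(E)$ is isomorphic to $E$, and the three shifts of $\pi(E)$ contain different residue classes modulo $3$. Choose pairwise disjoint members $X_W$ and $X_{E,d}$ of these ultrafilters.

For each $E\in\mathcal E$, choose $e_E\in E$ with $e_E\subseteq B\setminus m_1$ such that $\pi$ is injective on $e_E$ and $\pi[e_E]+d\subseteq X_{E,d}$ for all three $d$. Put
$$e=\bigcup_{E\in\mathcal E}e_E\in F,\qquad a=(A\setminus m_1)\cap\pi^{-1}[X_W]\in W.$$
Then $a\cap e=\emptyset$, and $|\pi(k)-\pi(l)|\ge2$ for distinct $k\in e$ and $l\in e\cup a$.

Enumerate $e$ as $k_0<k_1<\cdots$ and put $k_{-1}=-1$. In round $n$, let II play $a\cap(k_{n-1},k_n)$ and then $k_n$. These moves are legal by the choice of the $m_j$, and II wins. ∎

## 3. Destroying a P-point

The following forcing, and the argument for Lemma 3, are variants of Shelah's [18, VI §§4–5].

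Let $2^i$ denote the set of binary strings of length $i$. Consider nonempty subtrees $T$ of $\bigcup_n\prod_{i<n}2^i$ without terminal nodes. Let $\operatorname{Full}_k(T)$ be the set of $n\ge k$ such that, for every $t\in T$ of length $n$ and every $\sigma\in2^k$, some $u\in2^n$ extending $\sigma$ satisfies $t^\frown\langle u\rangle\in T$. These sets decrease as $k$ increases. For a P-point $W$, put
$$Q(W)=\{T:\operatorname{Full}_k(T)\in W\text{ for all }k\},$$
ordered by inclusion.

If $t\in T\in Q(W)$, then the tree $T_t$ of nodes of $T$ comparable with $t$ is a condition. It follows that $Q(W)$ is separative. It adds a generic branch $g\in\prod_n2^n$.

**Lemma 2.** Let $N$ be a submodel with $W\in N$, and let $T\in Q(W)\cap N$.

(a) There is $T^*\le T$ such that, for every dense open $D\in N$, a finite subset of $D\cap N$ is predense below $T^*$. Hence $Q(W)$ is proper and bounding.

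(b) Let $\mathcal E$ and $F$ be as in Lemma 1, and let $c:\omega\to N\cap\mathrm{Ord}$. Let $\dot Y_j\in N$, for $j<\omega$, be names forced to form a decreasing sequence of sets of ordinals. Suppose that, for all $j$ and all $S\le T$ in $N$,
$$\{k:S\not\Vdash c(k)\notin\dot Y_j\}\in F.$$
Then $T^*$ can be chosen to force $c^{-1}[\dot Y_j]\in F$ for all $j$. Here $F$, $c$ and the sequence of names need not belong to $N$.

(c) $Q(W)$ preserves every selective ultrafilter $E\not\le_{RK}W$.

*Proof.* We first prove (b). List the dense open sets in $N$ as $D_n$. We describe a strategy for I in $\mathcal G(W,F)$ that builds conditions $T_n\in N$, starting with $T_0=T$.

In round $n$, I plays $\operatorname{Full}_n(T_n)$. After II plays $a_n$, I chooses $l_n$ larger than all earlier $l_i$, with $a_n\subseteq l_n$. He then plays
$$\{k:(T_n)_t\not\Vdash c(k)\notin\dot Y_n\text{ for every }t\in T_n\text{ of length }l_n\},$$
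which is a finite intersection of members of $F$.

After II plays $k_n$, elementarity gives, for each such $t$, a condition $S^t\le(T_n)_t$ in $D_n\cap N$ forcing $c(k_n)\in\dot Y_n$. Put $T_{n+1}=\bigcup_tS^t\in N$. This is a condition because
$$\operatorname{Full}_k(T_{n+1})\supseteq\Big(\bigcap_t\operatorname{Full}_k(S^t)\Big)\setminus l_n.$$
It has the same nodes of length at most $l_n$ as $T_n$.

Take a play won by II, and put $T^*=\bigcap_nT_n$. Then $\operatorname{Full}_k(T^*)\supseteq\bigcup_{n\ge k}a_n\in W$, so $T^*$ is a condition. The trees $S^t$ chosen in round $n$ are predense below it. Hence $T^*$ is as in (a), and it forces $\{k_n:n\ge j\}\subseteq c^{-1}[\dot Y_j]$.

For (a) alone, use the same construction in $\mathcal G(W)$, omitting the requirements involving $k_n$.

For (c), let $\dot x$ name a subset of $\omega$ and let $T$ be any condition. If some $S\le T$ satisfies $\{k:S\Vdash k\notin\dot x\}\in E$, then $S$ forces $\omega\setminus\dot x\in E$. Otherwise apply (b) to a submodel containing $T$ and $\dot x$, with $F=E$, $c=\mathrm{id}$ and $\dot Y_j=\dot x$. ∎

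**Lemma 3.** If $Q(W)*\dot R$ is bounding, then it forces that no P-point includes $W$.

*Proof.* Suppose $W'\supseteq W$ is a P-point in the extension. Choose $\varepsilon\in2^\omega$ so that each set $\{n>k:g(n)(k)=\varepsilon(k)\}$ belongs to $W'$. Let $Y\in W'$ be a pseudointersection of these sets. Some value $i$ is taken infinitely often by $\varepsilon$.

By bounding, there is a ground-model sequence $k_0<k_1<\cdots$ such that $\varepsilon$ takes the value $i$ in every interval $[k_j,k_{j+1})$. By bounding again, there is a ground-model function $h$ such that

$(*)$ for all $j$ and all $n\in Y\setminus h(j)$, the string $g(n)$ takes the value $i$ somewhere in $[k_j,k_{j+1})$.

Let $(T,\dot r)$ force $(*)$ and force that $\dot Y$ has infinite intersection with every member of $W$. In the ground model, choose $A\in W$ and $n_0<n_1<\cdots$ with $n_j\ge h(j)$ and $A\setminus n_j\subseteq\operatorname{Full}_{k_{j+1}}(T)$.

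Let $T'$ consist of those $t\in T$ such that $t(n)$ is constantly $1-i$ on $[k_j,k_{j+1})$ whenever $n<|t|$ and $n\in A\cap[n_j,n_{j+1})$. This tree has no terminal nodes, and $A\setminus n_j\subseteq\operatorname{Full}_{k_j}(T')$ for every $j$. So $T'$ is a condition. But $(T',\dot r)$ forces $\dot Y\cap A\subseteq n_0$, a contradiction. ∎

## 4. The ultrafilter

Let $\Lambda$ be the set of nonzero countable limit ordinals. A *frame* consists of:

* increasing cofinal maps $c_\delta:\omega\to\delta$, for $\delta\in\Lambda$, such that every uncountable subset of $\omega_1$ includes the range of some $c_\delta$;
* pairwise nonisomorphic selective ultrafilters $E_\xi$, for $\omega\le\xi<\omega_1$.

The first item is Ostaszewski's principle $\clubsuit$. Its use below is modelled on the S-space constructions of [15, 11].

Fix a frame in the ground model $V$. For $\delta\in\Lambda$, put
$$I_\delta=[\delta,\delta+\omega),\qquad F_\delta=\bigcap_{\xi\in I_\delta}E_\xi,\qquad c_\xi=c_\delta\ \text{ for }\xi\in I_\delta.$$
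Call an extension of $V$ *tame* if it is obtained by a proper bounding forcing that preserves every $E_\xi$. This includes $V$ itself.

**Lemma 4.** The following hold in a tame extension.

(a) Let $S\in V$ be a countable subset of $[\omega,\omega_1)$, and let $e_\xi\in E_\xi$ for $\xi\in S$. Then there is a sequence $\langle e'_\xi:\xi\in S\rangle\in V$ with $e'_\xi\in E_\xi$ and $e'_\xi\subseteq e_\xi$. In particular, $\bigcap_{\xi\in I_\delta}E_\xi$ is generated by the ground-model filter $F_\delta$.

(b) The $E_\xi$ are still selective and pairwise nonisomorphic.

*Proof.* (a) We may assume that each $e_\xi$ is in $V$. By properness they all belong to a set $\mathcal C\in V$ that is countable in $V$. In $V$, choose a pseudointersection $d_\xi\in E_\xi$ of $\mathcal C\cap E_\xi$ for each $\xi\in S$. Bounding gives $h:S\to\omega$ in $V$ with $d_\xi\setminus h(\xi)\subseteq e_\xi$ for all $\xi\in S$.

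(b) The same covering argument shows that each $E_\xi$ is still a P-point. Given $h\in\omega^\omega$, bounding gives a partition of $\omega$ into intervals, lying in $V$, whose index map $\pi$ satisfies $\pi(l)\le\pi(k)+1$ whenever $l\le h(k)$. On some member of $E_\xi$, the map $\pi$ is injective and has constant parity. Any $k<l$ in that member satisfy $h(k)<l$. Thus $E_\xi$ is also a Q-point, and so is selective.

Suppose a permutation $f$ sends $E_\xi$ to $E_\eta$. Take $\pi$ as above for $h=\max(f,f^{-1})$. Then $|\pi(f(k))-\pi(k)|\le1$ for all $k$, so $\pi(E_\eta)=(\pi+d)(E_\xi)$ for some $d\in\{-1,0,1\}$. This equality also holds in $V$, and hence $\xi=\eta$. ∎

Work in a tame extension. Call $O\subseteq\omega_1$ *open* if $c_\xi^{-1}[O]\in E_\xi$ for every infinite $\xi\in O$. Finite intersections of open sets are open. Call a set *large* if it is open and uncountable.

For $x\subseteq\omega$, define $\widehat x\subseteq\omega_1$ recursively by
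$$\widehat x\cap\omega=x,\qquad \xi\in\widehat x\iff c_\xi^{-1}[\widehat x]\in E_\xi\quad(\xi\ge\omega).$$
The map $x\mapsto\widehat x$ is a Boolean homomorphism. Both $\widehat x$ and its complement are open, and $\widehat x=x$ when $x$ is finite. For $x\in V$, the set $\widehat x$ is the same as in $V$.

**Lemma 5.** In a tame extension, every large set meets every $I_\delta$. In $V$, every large set is cocountable.

*Proof.* Suppose $O$ is large and misses $I_\delta$. Let $\xi$ be the least element of $O\setminus\delta$. Then $\xi\in I_{\delta'}$ for some $\delta'>\delta$, so $c_\xi(k)\in[\delta,\xi)$ for all but finitely many $k$. Since $O$ is open, one of these points belongs to $O$. This contradicts minimality.

In $V$, suppose an open set $O$ has uncountable complement. Then it misses the range of some $c_\delta$. It therefore misses $I_\delta$, and so is not large. ∎

Consequently, in $V$,
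$$U=\{x\subseteq\omega:\widehat x\text{ is cocountable}\}$$
is a nonprincipal ultrafilter.

**Lemma 6.** In a tame extension, if $O$ is open and $I_\delta\subseteq O$, then $O\cap\omega$ includes a ground-model member of $U$.

*Proof.* For $\omega\le\xi<\delta+\omega$, put $e_\xi=c_\xi^{-1}[O]$ if $\xi\in O$, and $e_\xi=\omega$ otherwise. Take $\langle e'_\xi\rangle\in V$ as in Lemma 4(a).

Let $O'$ be the least set that includes $I_\delta$ and includes $c_\xi[e'_\xi]$ whenever it contains an infinite $\xi$. Then $O'\in V$ is an open subset of $O$. Put $a=O'\cap\omega$. Induction on ordinals gives $O'\subseteq\widehat a$. The open set $\omega_1\setminus\widehat a$ therefore misses $I_\delta$, so it is countable by Lemma 5. Thus $a\in U$. ∎

## 5. The preservation theorem

**Theorem 7.** Fix a frame, and let $P_\lambda$ be a countable support iteration. Suppose each iterand is forced to be either trivial or of the form $Q(W)$, where $W$ is a P-point such that $E_\xi\not\subseteq f(W)$ for all $\xi$ and all $f:\omega\to\omega$. Then $P_\lambda$ preserves $U$.

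By induction, using Lemmas 2 and 4 and facts (F1) and (F3), every $P_\gamma$ with $\gamma\le\lambda$ gives a tame extension. We will show that the intersection of two large sets remains large.

Submodels in this section contain the frame and the iteration. Let $M$ be one, let $\delta=M\cap\omega_1$, and let $\gamma\le\lambda$ belong to $M$. A generic filter $G_\gamma$ is *$M$-good* if it meets $D\cap M$ for all dense $D\in M$ and
$$c_\delta^{-1}[O]\in F_\delta\quad\text{for every large }O\in M[G_\gamma].$$
A condition is *$M$-good* if it forces this. By Lemma 5, the trivial condition of $P_0$ is $M$-good for every $M$.

**Lemma 8.** Let $\beta<\gamma$ be in $M$, and let $G_\beta$ be $M$-good. Let $r,\dot O\in M[G_\beta]$ be a condition and a name for a large set, for either $Q_\beta$ or $P_\gamma/G_\beta$. Then
$$\{k:r\not\Vdash c_\delta(k)\notin\dot O\}\in F_\delta.$$

*Proof.* The set $O_r=\{\xi:r\not\Vdash\xi\notin\dot O\}$ belongs to $M[G_\beta]$. Since $r$ forces $\dot O\subseteq O_r$, it is uncountable. If $\xi\in O_r$ is infinite, some extension of $r$ forces $\xi\in\dot O$, and hence forces $c_\xi^{-1}[O_r]\in E_\xi$. This last statement is then true in $V[G_\beta]$. So $O_r$ is large, and goodness applies. ∎

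**Proposition 9.** For every $\gamma\le\lambda$ the following hold.

$(\mathrm A_\gamma)$ Let $M$ be a submodel containing $\gamma$ and $\beta\le\gamma$. Let $p\in P_\gamma\cap M$, and let $q\in P_\beta$ be $M$-good with $q\le p\restriction\beta$. Then there is an $M$-good $t\le p$ with $t\restriction\beta\le q$.

$(\dagger_\gamma)$ $P_\gamma$ forces that the intersection of two large sets is large.

*Proof.* We use induction on $\gamma$. The case $\gamma=0$ follows from Lemma 5, and $(\mathrm A_\gamma)$ is trivial when $\beta=\gamma$. For $\gamma>0$ we prove an auxiliary statement.

$(\mathrm B_\gamma)$ Let $M,\beta,p,q$ be as in $(\mathrm A_\gamma)$, with $\beta<\gamma$ and $\delta=M\cap\omega_1$. Let $\dot O_n\in M$, for $n<\omega$, be $P_\gamma$-names forced to form a decreasing sequence of large sets. Then some $M$-generic $t\le p$ with $t\restriction\beta\le q$ forces $c_\delta^{-1}[\dot O_n]\in F_\delta$ for all $n$.

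**Step 1: $(\mathrm B_\gamma)$ implies $(\dagger_\gamma)$ and $(\mathrm A_\gamma)$.**

Suppose $\dot O,\dot O'$ are names for large sets and $p$ forces $\dot O\cap\dot O'\subseteq\alpha$, where $\alpha<\omega_1$. Take $M$ containing these objects and $\gamma$. Apply $(\mathrm B_\gamma)$ with $\beta=0$ and $\dot O_n=\dot O$, and pass to an extension containing the resulting condition.

By Lemma 5, $O'$ contains some $\xi\in I_\delta$. Both $c_\delta^{-1}[O]$ and $c_\delta^{-1}[O']$ then belong to $E_\xi$. So $O\cap O'$ is unbounded below $\delta$, and $\delta>\alpha$. This contradiction proves $(\dagger_\gamma)$.

For $(\mathrm A_\gamma)$, list all names in $M$ for large sets, and let $\dot O_n$ name the intersection of the first $n+1$. By $(\dagger_\gamma)$, we may apply $(\mathrm B_\gamma)$ to these names. The resulting condition is $M$-good.

**Step 2: $(\mathrm B_\gamma)$ for $\gamma=\alpha+1$.**

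By $(\mathrm A_\alpha)$, choose an $M$-good $t_0\le p\restriction\alpha$ with $t_0\restriction\beta\le q$. Work in $V[G_\alpha]$, where $t_0\in G_\alpha$. If $Q_\alpha$ is trivial, goodness already gives the conclusion.

Otherwise apply Lemma 2(b) with $N=M[G_\alpha]$, $T=p(\alpha)$, $c=c_\delta$, $\mathcal E=\{E_\xi:\xi\in I_\delta\}$, and the names $\dot O_n$. Its hypotheses hold by Lemmas 4 and 8. Append to $t_0$ a name for the resulting $T^*$.

**Step 3: $(\mathrm B_\gamma)$ for limit $\gamma$.**

We adapt the argument of Blass and Shelah [5], using two submodels. Write $c=c_\delta$ and $F=F_\delta$. Choose ordinals $\beta=\gamma_0<\gamma_1<\cdots$ in $M\cap\gamma$, cofinal in that set. List the dense open subsets of $P_\gamma$ in $M$ as $D_n$.

In $V[G_{\gamma_n}]$, put
$$R_n=\{r\in P_\gamma\cap M:r\restriction\gamma_n\in G_{\gamma_n}\}.$$
Say that $b\subseteq\omega$ is *$n$-attainable from* $r\in R_n$ if, for every $m$, some $r'\le r$ in $R_n$ forces over $V$ that $c[b\cap m]\subseteq\dot O_n$.

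*Claim.* If $G_{\gamma_n}$ is $M$-good and $r\in R_n$, then some $b\in F\cap V$ is $n$-attainable from $r$.

To prove the claim, let I play $\mathcal G(F)$ in $V[G_{\gamma_n}]$ while maintaining a condition $s_i\in R_n$, starting with $s_0=r$. In round $i$ he plays the set of $k$ for which some $s\le s_i$ in $R_n$ forces $c(k)\in\dot O_n$. This set is in $F$ by Lemma 8 and elementarity. He takes $s_{i+1}$ to be a witness for II's reply. A play won by II gives an attainable member of $F$. By Lemma 4(a), it has a subset in $F\cap V$. This proves the claim.

In $V$, choose a submodel $M^+$ containing $M$, $q$, and the sequences $\langle\gamma_n\rangle$, $\langle D_n\rangle$ and $\langle\dot O_n\rangle$. Fix a pseudointersection $e\in F$ of $F\cap M^+$.

We construct conditions $q_n\in P_{\gamma_n}$ that are $M$-good and $M^+$-generic, with $q_0\le q$ and $q_{n+1}\restriction\gamma_n=q_n$. We also construct $P_{\gamma_n}$-names for objects $p_n,b_n,m_n$, with $p_0=p$. The condition $q_n$ will force (i), and $q_{n+1}$ will force (ii):

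(i) $p_n\in R_n$, the set $b_n\in F\cap M^+$ is $n$-attainable from $p_n$, and $e\setminus m_n\subseteq b_n$.

(ii) $p_{n+1}\le p_n$, $p_{n+1}\in D_n$, $m_{n+1}>m_n$, and
$$p_{n+1}\Vdash c[e\cap[m_n,m_{n+1})]\subseteq\dot O_n.$$

Let $q_0\le q$ be $M^+$-generic. The claim and elementarity give $b_0$, and the choice of $e$ gives $m_0$.

Given stage $n$, work in $V[G_{\gamma_n}]$ with $q_n\in G_{\gamma_n}$. For each $m$, choose $r_m\le p_n$ in $R_n\cap D_n$ forcing $c[b_n\cap m]\subseteq\dot O_n$. This is possible by (i), the density of $D_n$, and elementarity of $M[G_{\gamma_n}]$.

By $(\mathrm A_{\gamma_{n+1}})$ and genericity, there is an $M$-good $t_m\in P_{\gamma_{n+1}}$ with
$$t_m\le r_m\restriction\gamma_{n+1},\qquad t_m\restriction\gamma_n\in G_{\gamma_n}.$$
By the claim, we can strengthen $t_m$, retaining these properties, and find $d_m\in F\cap V$ such that
$$t_m\Vdash\text{“}d_m\text{ is }(n+1)\text{-attainable from }r_m\text{”}.$$
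By elementarity, choose the whole sequence $\langle r_m,t_m,d_m:m<\omega\rangle$ in $M^+[G_{\gamma_n}]$. Each of its terms then lies in $M^+$.

There is $d\in F$ such that $d\setminus m\subseteq d_m$ for infinitely many $m$. Indeed, in $\mathcal G(F)$ let I answer $k_i$ with $\bigcap_{m\le k_i+1}d_m$, and let $d$ be the outcome of a play won by II. By Lemma 4(a) and elementarity, we may take
$$d\in V\cap M^+[G_{\gamma_n}]=M^+.$$
Then $e\subseteq^*d$, so there is $m>m_n$ with $e\setminus m\subseteq d_m$. Put
$$m_{n+1}=m,\qquad p_{n+1}=r_m,\qquad b_{n+1}=d_m.$$
Back in $V$, apply (F2) to $M^+$, $q_n$ and a name for this $t_m$. The resulting $q_{n+1}$ forces that the generic filter contains $t_m$. It is therefore $M$-good, and it forces (ii) and the next instance of (i).

Let $t=\bigcup_nq_n$, with trivial coordinates added up to $\gamma$. We check that $t$ forces $p_n\in\dot G_\gamma$ for every $n$. Suppose $s\le t$ decides $p_n$ to be $p'$. By (i) and (ii), $s$ forces $p'\restriction\gamma_l\in\dot G_{\gamma_l}$ for every $l\ge n$. Hence $s\restriction\gamma_l\le p'\restriction\gamma_l$ for these $l$. The support of $p'$ is contained in $M\cap\gamma$, so $s\le p'$, as required.

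It follows that $t\le p$ and that $t$ is $M$-generic. Also $t\restriction\beta=q_0\le q$. Since the $\dot O_n$ decrease, (ii) shows that $t$ forces $c[e\setminus m_n]\subseteq\dot O_n$ for all $n$. This proves $(\mathrm B_\gamma)$. ∎

*Proof of Theorem 7.* Let $x\subseteq\omega$ belong to the extension. By $(\dagger_\lambda)$, one of the complementary open sets $\widehat x$ and $\widehat{\omega\setminus x}$ is countable. The other includes some $I_\delta$. By Lemma 6, either $x$ or $\omega\setminus x$ includes a ground-model member of $U$. ∎

## 6. The model

### Two ground models

Force over $L$ with $\mathbb E\times\mathbb C$. Here $\mathbb E$ is the countable support product of copies of $([\omega]^\omega,\subseteq^*)$ indexed by $[\omega,\omega_1)$. The poset $\mathbb C$ consists of sequences $\langle c_\delta:\delta\in\Lambda\cap\alpha\rangle$ of increasing cofinal maps $c_\delta:\omega\to\delta$, for $\alpha<\omega_1$, ordered by extension.

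The product is $\sigma$-closed and has size $\aleph_1$. Call the extension $V_1$, and call the generic objects $\langle E_\xi\rangle$ and $\langle c_\delta\rangle$. Each $E_\xi$ is $\mathcal P(\omega)/\mathrm{fin}$-generic over
$$V^\xi=L[\langle c_\delta\rangle,\langle E_\eta:\eta\ne\xi\rangle].$$
Thus $E_\xi$ is selective and $E_\xi\notin V^\xi$. Since all reals are in $L$, the $E_\xi$ are pairwise nonisomorphic.

To verify $\clubsuit$, work in the extension by $\mathbb E$, and let $s_0\in\mathbb C$ force that $\dot Y\subseteq\omega_1$ is uncountable. Choose decreasing conditions $s_n$ and increasing ordinals $\eta_n$ with
$$\operatorname{dom}(s_n)\subseteq\eta_n,\qquad \Lambda\cap\eta_n\subseteq\operatorname{dom}(s_{n+1}),\qquad s_{n+1}\Vdash\eta_n\in\dot Y.$$
For $\delta=\sup_n\eta_n$, the union of the $s_n$ has domain $\Lambda\cap\delta$. Extend it by setting $c_\delta(n)=\eta_n$. This forces the range of $c_\delta$ into $\dot Y$.

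So we have a frame in $V_1$. Let $U$ be its ultrafilter.

The key point is that **$U\in V^\xi$ for every $\xi$**. In $V^\xi$, carry out the recursion defining $\widehat x$, but always omit the point $\xi$. Each $c_\eta$ is injective and each $E_\eta$ is nonprincipal, so this affects no other step. The result is $\widehat x\setminus\{\xi\}$, which determines whether $x\in U$.

Use the constructible enumeration of the reals to code $U$ by a set $X\subseteq\omega_1$, and put $V_0=L[X]$. Then:

* $U\in V_0$, but no $E_\xi$ belongs to $V_0$, since $V_0\subseteq V^\xi$.
* Every countable sequence in $V_1$ of elements of $V_0$ belongs to $V_0$, since $V_1$ and $L$ have the same countable sequences of ordinals.
* $V_0$ satisfies GCH and $\diamondsuit(\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1\})$, by the usual relativization of the proofs for $L$.

### The iteration

In $V_0$, define a countable support iteration $\langle P_\alpha,\dot Q_\alpha:\alpha<\omega_2\rangle$ with the standard diamond bookkeeping. If the diamond sequence at $\alpha$ codes a $P_\alpha$-name whose value is a P-point $W_\alpha$, let $Q_\alpha=Q(W_\alpha)$. Otherwise let $Q_\alpha$ be trivial.

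There are no P-points in the resulting model $V_0[G]$. This is the usual reflection argument (compare [18, VI §4] and [17]). Suppose $\dot W$ names a P-point. By (F4), for each $\beta<\omega_2$ there is a later stage below $\omega_2$ by which membership in $\dot W$ of all reals of $V_0[G_\beta]$ is decided, and pseudointersections in $\dot W$ for sequences from $V_0[G_\beta]$ have appeared. At closure points $\alpha$ of cofinality $\omega_1$, the restricted name gives a P-point $W\cap V_0[G_\alpha]$ of $V_0[G_\alpha]$. Diamond guesses this name at some such $\alpha$. Then $W\supseteq W_\alpha$, contrary to Lemma 3 and (F1).

To apply Theorem 7, we must view this iteration in $V_1$.

**Lemma 10.** In $V_1$, the same names $\dot W_\alpha$ define a countable support iteration $\langle P'_\alpha\rangle$ of forcings $Q(W_\alpha)$ and trivial forcings. For every $\gamma\le\omega_2$:

(a) $P_\gamma$ is a dense suborder of $P'_\gamma$;

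(b) if $G_\gamma$ is generic over $V_1$, then $V_0[G_\gamma]$ and $V_1[G_\gamma]$ have the same reals.

*Proof.* We use induction on $\gamma$. By (b) at earlier stages, each $W_\alpha$ that is used is also a P-point in $V_1[G_\alpha]$, and the two models compute the same $Q(W_\alpha)$. Thus $P'_\gamma$ is a well-defined iteration of proper forcings, with $P_\gamma$ as a suborder.

First, (a) implies (b) at the same stage. Let $\dot x\in V_1$ name a subset of $\omega$. By properness, $G_\gamma$ contains an $M$-generic condition for some submodel $M$ of $V_1$ containing $\dot x$ and $P_\gamma$. The countable set
$$\{(r,n):r\in P_\gamma\cap M,\ r\Vdash n\in\dot x\}$$
belongs to $V_0$. Together with $G_\gamma$, it computes $x$.

At a successor stage, (a) follows by strengthening the initial part of a condition until its last coordinate is forced equal to a name in $V_0$.

Let $\gamma$ be a limit and let $p\in P'_\gamma$. If the support of $p$ is bounded in $\gamma$, use the induction hypothesis. Otherwise choose $0=\gamma_0<\gamma_1<\cdots$ cofinal in $\gamma$. Take a submodel $M$ of $V_1$ containing this sequence, $p$, and both iterations up to $\gamma$. Put
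$$X_n=\{r\in P_{\gamma_n}:r\le p\restriction\gamma_n\text{ and }r\text{ is }M\text{-generic for }P'_{\gamma_n}\}.$$
By density and separativity, $r\in P_{\gamma_n}$ belongs to $X_n$ exactly when, for every dense open $D\subseteq P'_{\gamma_n}$ in $M$, the set
$$\{s\in D\cap M\cap P_{\gamma_n}:s\le p\restriction\gamma_n\}$$
is predense below $r$. These are countably many countable subsets of $V_0$. Hence $\langle X_n:n<\omega\rangle\in V_0$.

Each $X_n$ is closed under strengthening. If $r\in X_n$, then (F2) in $V_1$, followed by the density of $P_{\gamma_{n+1}}$, gives $s\in X_{n+1}$ with $s\restriction\gamma_n\le r$. So the restrictions of members of $X_{n+1}$ are dense below each member of $X_n$.

Now work in $V_0$, with a submodel $N$ containing $\langle X_n\rangle$ and $\langle\gamma_n\rangle$. We construct $N$-generic conditions $q_n\in P_{\gamma_n}$ such that $q_{n+1}\restriction\gamma_n=q_n$ and $X_n$ is predense below $q_n$. Start with the trivial condition. Given $q_n$, it forces that some $s\in X_{n+1}$ has $s\restriction\gamma_n\in\dot G_{\gamma_n}$. By $N$-genericity, such an $s$ can be found in $N$. Apply (F2) to obtain $q_{n+1}$.

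By separativity, $q_n\le p\restriction\gamma_n$ for all $n$. Thus $\bigcup_nq_n\in P_\gamma$ extends $p$. ∎

The iteration $P'_{\omega_2}$ satisfies the hypothesis of Theorem 7. Suppose otherwise that $E_\xi\subseteq f(W_\alpha)$ in $V_1[G_\alpha]$. By Lemma 10, $f\in V_0[G_\alpha]$. The original ultrafilter $E_\xi\in V_1$ equals $f(W_\alpha)\cap L$, so it has a name $\tau\in V_0$. Some $r\in P_\alpha$ forces over $V_1$ that $\tau=\check E_\xi$. Then
$$E_\xi=\{x\in\mathcal P(\omega)\cap L:r\Vdash\check x\in\tau\}.$$
The forcing relation for atomic formulas is absolute, so the right-hand side belongs to $V_0$. This contradicts $E_\xi\notin V_0$.

Let $G$ be $P_{\omega_2}$-generic over $V_1$. **The model for the Main Theorem is $V_0[G]$.**

By Theorem 7, $U$ generates an ultrafilter in $V_1[G]$. Since $U\in V_0$, it also generates one in $V_0[G]$, with a base of size $\aleph_1$. We have shown that $V_0[G]$ has no P-points. In particular CH fails there, and (F4) gives $\mathfrak c=\aleph_2$. It remains to prove (2) and (3).

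## 7. The Tukey type and discreteness

Work in $V_1[G]$. Each instance of (2) or (3) is witnessed by a single member of $U$. By Lemma 10(b), both properties therefore pass down to $V_0[G]$.

Fix $\delta\in\Lambda$. Consider the following process, which builds increasing sets $S_n$ starting with $S_0=I_\delta$. In round $n$, player I assigns a set $b^n_\xi\in E_\xi$ to every infinite ordinal $\xi\in S_n$. Player II either passes, leaving $S_{n+1}=S_n$, or chooses such a $\xi$ and some $k\in b^n_\xi$, and sets
$$S_{n+1}=S_n\cup\{c_\xi(k)\}.$$

**Lemma 11.** Against every strategy of I there is a play in which $S=\bigcup_nS_n$ satisfies $S\cap\omega\in U$.

*Proof.* Let $F=\bigcap\{E_\xi:\omega\le\xi<\delta+\omega\}$, and choose pairwise disjoint $X_\xi\in E_\xi$ for these $\xi$. Translate the strategy into $\mathcal G(F)$ as follows. Player I plays the union of the sets $X_\xi\cap b^n_\xi$ for $\xi\in S_n$ and the sets $X_\xi$ for $\xi\notin S_n$. A reply $k\in X_\xi$ is read as the choice $(\xi,k)$ if $\xi\in S_n$, and as a pass otherwise.

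Take a play won by II, with outcome $e\in F$. For every infinite $\xi\in S$, we have $c_\xi(k)\in S$ for all but finitely many $k\in e\cap X_\xi$. So $S$ is open, and Lemma 6 applies. ∎

### Proof of (2)

Let $a_i\in U$ for $i<\omega_1$. Each $\widehat{a_i}$ is cocountable. For uncountable $J\subseteq\omega_1$, put
$$O_J=\{\xi:\xi\in\widehat{a_i}\text{ for uncountably many }i\in J\}.$$
For each $\alpha<\omega_1$, all but countably many $i\in J$ satisfy $\widehat{a_i}\cap\alpha\subseteq O_J$. Each $\widehat{a_i}$ is open and meets every $I_{\delta'}$, so the same holds for $O_J$. Thus $O_J$ is large.

By $(\mathrm A_{\omega_2})$ with $\beta=0$ and genericity, there is a submodel $M$ of $V_1$ such that $G$ is $M$-good and $\langle a_i:i<\omega_1\rangle\in M[G]$. We describe a strategy for I in the process with $\delta=M\cap\omega_1$. Put
$$J_n=\{i:S_n\cap\delta\subseteq\widehat{a_i}\}.$$
This set belongs to $M[G]$, since $S_n\cap\delta$ is finite. Player I chooses distinct indices $i_n<\delta$, maintaining that $J_n$ is uncountable and contains all previously chosen indices.

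In round $n$ he picks a new $i_n\in J_n\cap\delta$ and puts
$$O_n=O_{J_n}\cap\bigcap_{l\le n}\widehat{a_{i_l}},\qquad b^n_\xi=c_\xi^{-1}[O_n].$$
The set $O_n$ is large, belongs to $M[G]$, and includes $S_n\cap\delta$. Hence $b^n_\xi\in E_\xi$, by openness for $\xi\in S_n\cap\delta$ and by goodness for $\xi\in I_\delta$. Any reply of II maintains the stated conditions.

Lemma 11 gives a play with $S\cap\omega\in U$. This set is contained in every $a_{i_n}$. ∎

### Proof of (3)

Identify $\mathbb R$ homeomorphically with $(0,1)$, and take limits in $[0,1]$. Let $Z_\xi=\{x:\xi\in\widehat x\}$, an ultrafilter that is principal when $\xi<\omega$. Put
$$z_\xi=\lim_{Z_\xi}f,\qquad z=\lim_Uf,\qquad Y=\{\xi:f^{-1}\{z_\xi\}\in Z_\xi\}.$$
Then $\omega\subseteq Y$. For infinite $\xi$, the number $z_\xi$ is the $E_\xi$-limit of $\langle z_{c_\xi(k)}:k<\omega\rangle$. If $\xi\notin Y$, then $f^{-1}[K]\notin Z_\xi$ for every finite $K$.

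If $f^{-1}\{z\}\in U$, we are done. Otherwise all the sets $\{n:0<|f(n)-z|<1/m\}$ belong to $U$. So we can choose $\delta$ such that $z_\xi=z$ and $\xi\notin Y$ for every $\xi\in I_\delta$.

In the process for this $\delta$, player I keeps the finite sets
$$H_n=\{z_\eta:\eta\in S_n\cap Y\},\qquad K_n=\{z_\eta:\eta\in S_n\setminus Y\}$$
disjoint. For infinite $\xi\in S_n$, he allows exactly those $k$ for which $\eta=c_\xi(k)$ satisfies the following:

* If $\xi\in Y$, then $\eta\in Y$ and $z_\eta=z_\xi$.
* If $\xi\notin Y$, then $|z_\eta-z_\xi|<2^{-n}$, $z_\eta\notin H_n$, and $f^{-1}[K_n]\notin Z_\eta$.

In each case the allowed set belongs to $E_\xi$; in the second case we use $z_\xi\notin H_n$. Every reply keeps the two sets disjoint.

Take a play with $a=S\cap\omega\in U$. The sets $H=\bigcup_nH_n$ and $K=\bigcup_nK_n$ are countable and disjoint, and $f[a]\subseteq H$. It suffices to show that every accumulation point of $H$ lies in $K$.

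Regard $I_\delta$ as a single root with value $z$. Give each $\eta\in S\cap\delta$ the value $z_\eta$, and let its parent be the $\xi$ chosen when $\eta$ was first added. This tree has no infinite branch, since ordinals decrease along branches. If $\eta$ was added in round $n$ with parent $\xi$, then the values of $\eta$ and all its descendants are within $2^{1-n}$ of $z_\xi$.

Let $y$ be an accumulation point of $H$, and choose nodes $\eta_j$ with distinct values converging to $y$. By well-foundedness, some node $\xi$ has infinitely many $\eta_j$ among its descendants, while each of its children has only finitely many. Distinct children are added in distinct rounds, so the estimate above gives $y=z_\xi$. Moreover $\xi\notin Y$, since all descendants of a node in $Y$ have the same value. Hence $y\in K$. ∎

This completes the proof of the Main Theorem.
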